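\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Csg}{\mathcal{C}_{\sg}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Barr}{Bar}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

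\begin{document}

\title{Singular Hochschild cohomology and operators on the bar complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera and Wang showed that the Tate-Hochschild complex of a dg symmetric Frobenius algebra computes singular Hochschild cohomology, that it carries a cyclic $A_\infty$-structure and an $L_\infty$-structure, and that its cohomology is a Batalin-Vilkovisky (BV) algebra. We give a short proof, valid over any field and in every degree $k\geq 0$. The $A_\infty$-structure comes from a trace on an algebra of operators on the bar complex. The Gerstenhaber and BV identities come from two identities for derivations of a Leavitt algebra. We also recover the application to free loop spaces. One clause of the original theorem, a formula for the bracket of a cochain with a chain, fails for odd spheres, and we prove a corrected version.
\end{abstract}

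\maketitle

\section{Introduction}

Let $A$ be a differential graded (dg) algebra over a field $\K$ and let $A^e=A\otimes A^{\mathrm{op}}$. The Hochschild cohomology of $A$ is the graded endomorphism algebra of the bimodule $A$ in the derived category $\DD(A^e)$. Its graded endomorphism algebra in the singularity category $\DD^b(A^e)/\Perf(A^e)$ of Buchweitz \cite{Buc} and Orlov \cite{Orl} is the \emph{singular Hochschild cohomology} $\HH^*_{\sg}(A,A)$. To study it, Wang \cite{Wan} introduced the \emph{singular Hochschild complex} $\Csg=\Csg^*(A,A)$, which carries a cup product and a Lie bracket.

Suppose that $A$ is a dg symmetric Frobenius algebra of degree $k$. The Frobenius structure joins the Hochschild chains of $A$ to its Hochschild cochains, and the result is the \emph{Tate-Hochschild complex} $\calD=\calD^*(A,A)$. The main theorem of Rivera and Wang \cite[Theorem 6.3, with Propositions 3.11 and 6.5 and Corollary 6.7]{RiWa1} describes its structure. The complex $\calD$ computes $\HH^*_{\sg}(A,A)$. It is a cyclic $A_\infty$-algebra with $m_r=0$ for $r\geq4$, whose product $\star$ combines the cup product, the cap product and an algebraic Goresky-Hingston product. It is also an $L_\infty$-algebra, and both structures are quasi-isomorphic to those of $\Csg$. Its cohomology is a BV algebra whose operator extends that of Connes. From this they compute the singular Hochschild cohomology of the cochains on a simply-connected closed manifold \cite[Theorem 7.1]{RiWa1}. We reprove these results as Theorems \ref{main} and \ref{loops}.

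The original proof uses an injective model of the singularity category, an explicit homotopy retraction of $\Csg$ onto $\calD$ for $k>0$, and separate computations for the various combinations of chains and cochains. It relies on \cite{Abb,Men,Tra} and on Wang's earlier work for the Gerstenhaber and BV identities. We replace all of this by two observations. First, $\calD$ lies in a dg algebra $\calE$ of operators on the bar complex. This algebra has a closed trace and splits as $\calD\oplus N\oplus\delta N$, where $N$ is an isotropic subalgebra, and this gives every assertion about the $A_\infty$-structure. Second, $\Csg$ is a completion of $\Lambda\otimes A$ for a Leavitt algebra $\Lambda$. The bracket is then a commutator of derivations of $\Lambda$ and the BV operator is the cyclic derivative, so identities between them can be checked on generators. Beyond basic homological algebra, the proof of Theorem \ref{main} quotes only the homotopy transfer theorem.

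One clause of \cite[Theorem 6.3]{RiWa1} cannot be proved as stated. It identifies $l_2$ on cohomology with a bracket that is given explicitly on two cochains and on two chains, and is extended to mixed pairs by invariance under the pairing. We confirm the two explicit formulae. The extension to mixed pairs is incorrect, because the bracket of $\HH^*_{\sg}(A,A)$ need not be invariant (Example \ref{sphere}). Formula \eqref{l2} replaces it and holds for all pairs.

Several ingredients are due to others. As a complex, $\calE$ is a form of the mapping cone in \cite[Definition 4.6]{RiWa2}, where it is suggested that the theory might be developed on that cone. What we add is the product, the trace and the splitting. The subspace $N$ makes systematic a remark about first outputs in the proof of \cite[Proposition 6.5]{RiWa1}. Transfer of cyclic structures along an isotropic complement is standard \cite{Kaj}. Leavitt algebras were related to singular Hochschild complexes and singularity categories in \cite{ChLiWa,ChWa}. Our two identities extend homotopy formulae of Gerstenhaber \cite{Ger}. Cutting $\Delta(FG)$ into two halves is the method of Tradler \cite{Tra} and Menichi \cite{Men}, and the use of cyclic derivatives follows Ginzburg \cite{Gin}. The complex $\calD$, without its operations, has recently been extended to proper Calabi-Yau categories \cite{GaGaWa}.

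\section{Preliminaries}

In this section we fix notation. The field $\K$ has arbitrary characteristic.

\subsection{Frobenius algebras and signs}
Throughout, $(A,d)$ is a \emph{dg symmetric Frobenius algebra} of degree $k\geq0$. Thus $A$ is a non-zero, finite dimensional, non-negatively graded unital dg algebra with a linear form $\epsilon$ supported in degree $k$. This form vanishes on coboundaries and on graded commutators, and $(a,c)\mapsto\epsilon(ac)$ is non-degenerate. Fix a homogeneous basis $e_0=1,e_1,\dots,e_n$, and define $e^i$ by $\epsilon(e^ie_j)=\delta_{ij}$. Put $V=s(A/\K1)$, where $s$ lowers degrees by one. For a graded space $X$ we write $ua$ for $u\otimes a\in X\otimes A$, and we put $\epsilon(ua)=\epsilon(a)u\in X$.

Commutators, derivations and traces are graded, and the Koszul rule applies. The symbol $\pm$ denotes a sign whose value is not needed. Twice we use the even rules principle \cite{DeMo}: to check a multilinear identity, one may multiply each argument by a free graded commutative parameter, and so prescribe its degree. When we identify an operation with one in \cite{RiWa1}, we match the terms. The signs are those dictated by our definitions.

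\subsection{Hochschild chains and cochains}
For a dg bimodule $X$, the Hochschild complex $C^*(A,X)=\prod_m\Hom(V^{\otimes m},X)$ computes $\Hom_{\DD(A^e)}(A,s^*X)$. Let $\xi^1,\dots,\xi^n$ be dual to the basis $se_1,\dots,se_n$ of $V$. With the cup product, $C:=C^*(A,A)$ is the algebra $\K\langle\langle\xi^1,\dots,\xi^n\rangle\rangle\otimes A$, completed in each degree. Put $\tau=\sum_{i\geq1}\xi^ie_i$, an element of degree $1$. The Hochschild differential is
\begin{equation}\label{delta}
\delta=\partial+d+[\tau,-].
\end{equation}
Here the derivation $\partial$ of $\K\langle\langle\xi\rangle\rangle$ collects the terms in which inputs are differentiated or multiplied. It is determined by the condition
\begin{equation}\label{kappa}
\kappa:=\partial\tau+d\tau+\tau^2\in\K\langle\xi\rangle\otimes1 .
\end{equation}
The Hochschild chain complex is $C_*=\bigoplus_rV^{\otimes r}\otimes A$, with differential $b$ of degree $+1$. We write $\HH_i(A,A)$ for its cohomology in degree $i$.

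Let $(\calB,b')$ be the cone of the normalized bar resolution $\Barr(A)\to A$. It is an acyclic dg bimodule, and
\[
\calB=\bigoplus_{p\geq0}\calB_p,\qquad \calB_0=A,\qquad\calB_p=sA\otimes V^{\otimes p-1}\otimes A\quad(p\geq1).
\]
We write its elements as words $a_1|\cdots|a_p|a$. Every letter $a_i$ except the first is taken modulo $\K1$. The differential $b'$ applies $d$ to one entry or multiplies two adjacent entries. The truncations $\calB_{\leq p}$ are dg sub-bimodules, and $\calB_{\leq p}/A$ is perfect.

\section{Singular Hochschild cohomology}

In this section we construct a dg algebra $\calE$ that computes $\HH^*_{\sg}(A,A)$, together with quasi-isomorphisms $\calD\hookrightarrow\calE\twoheadrightarrow\Csg$.

\subsection{An algebra of operators on the bar complex}
Let $\calE=\bigcup_pC^*(A,\calB_{\leq p})$, with its Hochschild differential $\delta$. An element $F\in\calE$ acts on $\calB$ by rewriting the end of a word:
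\[
\widehat F(a_1|\cdots|a_r|a)=\sum_{m=0}^r\pm\,a_1|\cdots|a_{r-m}|F(a_{r-m+1},\dots,a_r)\,a .
\]

\begin{lemma}
The map $F\mapsto\widehat F$ identifies $\calE$ with a dg subalgebra of $\End_\K(\calB)$.
\end{lemma}

\begin{proof}
The non-zero component of $F$ with the fewest inputs, say $m$, is recovered by evaluating $\widehat F$ on words with $m$ letters. So the map is injective. Two successive rewritings of the end of a word form another such rewriting, so the image is a subalgebra.

In $[b',\widehat F]$, the terms involving only untouched letters cancel. The terms inside the output of $F$ give $b'\circ F$. Multiplying the last untouched letter into the output gives the first term of the Hochschild differential. The terms inside the input give its interior terms, and multiplying $a_r$ by $a$ gives its last term. Hence $[b',\widehat F]=\widehat{\delta F}$.
\end{proof}

We regard elements of $\calB$ as cochains without inputs. For $v\in A$ let $x(v)=v|1\in\calB_1$, which is the operator appending the letter $v$, and put $x_i=x(e_i)$. The operator $\xi^i$ removes a last letter $e_i$. Both commute with $A$, and
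\begin{equation}\label{rel}
\xi^ix_j=\delta_{ij},\qquad x_0x_j=0,\qquad a_1|\cdots|a_p|a=\pm\,x(a_p)\cdots x(a_1)\,a .
\end{equation}
The Hochschild differential of $x(v)$ is
\begin{equation}\label{dx}
\delta x(v)=v-x(dv)+(-1)^{|v|}x(v)\tau-\sum_{j\geq1}(-1)^{|v||\xi^j|}x(e_jv)\xi^j .
\end{equation}

From now on $w$ denotes a word in $x_1,\dots,x_n$, possibly empty. The right $C$-module $\calE$ is free on $1$ and the elements $wx_i$ with $0\leq i\leq n$. For a graded subspace $W\subset A$ put
\[
N(W)=\operatorname{span}\{w\,x(v)f: v\in W,\ f\in C\}.
\]
Note that $\delta w$ is a sum of terms $w'a$ and $w'\xi^ja$, where $w'$ is a word in $x_0,\dots,x_n$ no longer than $w$. We give $\xi^i$, $x_i$ and $A$ the \emph{weights} $1$, $-1$ and $0$. Then $\delta$ raises weight by $0$ or $1$.

\begin{proposition}\label{computes}
There is an isomorphism of graded algebras $H^*(\calE)\cong\HH^*_{\sg}(A,A)$.
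\end{proposition}

\begin{proof}
We have $H^i(\calE)=\varinjlim_p\Hom_{\DD(A^e)}(A,s^i\calB_{\leq p})$. The inclusions $j_p:A\to\calB_{\leq p}$ have perfect cones, so $F\mapsto j_p^{-1}F$ maps this space to $\HH^i_{\sg}(A,A)$. Perfect objects are compact and $\calB$ is acyclic. Hence every morphism from a perfect object to $\calB_{\leq p}$ vanishes once $p$ is increased enough.

If $j_p^{-1}F=0$, then $F$ factors through a perfect object, so it vanishes in the colimit. This proves injectivity. Now take a fraction $u^{-1}F$, where $u:A\to Y$ has a perfect fibre $P$. For large $p$ the composite $P\to A\to\calB_{\leq p}$ is zero. Then $j_p=gu$ for some $g$, and $u^{-1}F=j_p^{-1}(gF)$. This proves surjectivity.

Finally, let $F$ and $G$ be cocycles with values in $\calB_{\leq p}$ and $\calB_{\leq q}$. Define a bimodule map
\[
\widetilde F:\Barr(A)\otimes_A\calB_{\leq q}\to\calB_{\leq p+q},\qquad 1\otimes a_1\otimes\cdots\otimes a_m\otimes y\mapsto\pm(Fy)(a_1,\dots,a_m).
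\]
It is a chain map because $\delta(Fy)=\pm F\delta y$. It restricts to $F$ on $\Barr(A)\otimes_AA$, and its Yoneda composite with $G$ is $FG$. So $j_{p+q}^{-1}(FG)=(j_p^{-1}F)(j_q^{-1}G)$.
\end{proof}

\subsection{The Tate-Hochschild complex}
The Casimir element of $A$ gives an element of degree $k-1$,
\begin{equation}\label{sigma}
\sigma=\sum_{i=0}^n(-1)^{k|e_i|}x_ie^i\in\calB_1,\qquad\text{with}\qquad\epsilon(a\sigma)=(-1)^{|a|}x(a).
\end{equation}
Recall that the Casimir element is closed and symmetric, and that $\sum\pm ae_i\otimes e^i=\sum\pm e_i\otimes e^ia$. So for any dg bimodule $X$, the Higman trace $y\mapsto\sum\pm e_iye^i$ is a chain map from $X/[A,X]$ to the central elements of $X$.

Identify $C_*$ with the span of the elements $\alpha=wa$. We have $\calB/[A,\calB]=A/[A,A]\oplus sC_*$, and the Higman trace sends the chain $\alpha$ to $\pm\alpha\sigma$. On central elements $\delta=b'$, so
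\[
\delta(\alpha\sigma)=\pm(b\alpha)\sigma+\gamma(\alpha).
\]
Here $\gamma(a)=\sum\pm e_iae^i$ for $a\in A$, and $\gamma$ vanishes on longer chains. Thus
\[
\calD:=C\oplus C_*\sigma\subset\calE
\]
is a subcomplex, and it is the Tate-Hochschild complex of \cite{RiWa1}. When a chain $\alpha$ is regarded as an element of $\calD$, we mean $\alpha\sigma$.

\begin{lemma}\label{split}
Let $N=N(\ker\epsilon)$. Then $\delta$ is injective on $N$, and $\calE=\calD\oplus N\oplus\delta N$.
\end{lemma}

\begin{proof}
Define $\epsilon_1:\calE\to\bigoplus_ww\otimes C$ by $\epsilon_1(C)=0$ and $\epsilon_1(wx(v)f)=\epsilon(v)\,w\otimes f$. This map is onto with kernel $C\oplus N$, and $\epsilon_1(wa\sigma)=\pm w\otimes a$. So $\calD\cap N=0$, and $\epsilon_1$ identifies $\calE/(\calD\oplus N)$ with $\bigoplus_{w,j}w\otimes\xi^jC$. For $v\in\ker\epsilon$, formula \eqref{dx} gives
\[
\epsilon_1\delta(wx(v)f)=\pm\,w\otimes\Big(\sum_{j\geq1}\epsilon(e_jv)\xi^j\Big)f+(\text{terms with shorter }w).
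\]
By non-degeneracy, $v\mapsto\sum_j\epsilon(e_jv)\xi^j$ is a bijection from $\ker\epsilon$ to the span of the $\xi^j$. Induction on the length of $w$ shows that $\delta:N\to\calE/(\calD\oplus N)$ is bijective.
\end{proof}

\subsection{The singular Hochschild complex}
We recall the definition from \cite{Wan,RiWa1}. Let $\Omega^p=V^{\otimes p}\otimes A$. An element $a\in A$ acts on the left of $y\in\Omega^p$ by the signed sum of all products of adjacent entries in $a|y$. Then $\Csg$ is the colimit of the complexes $C^*(A,\Omega^p)$ under the maps $(\theta F)(a_0,\dots,a_m)=\pm a_0|F(a_1,\dots,a_m)$. Its cup product is composition of the associated rewriting operators. Reducing first letters modulo $\K1$ defines a surjection $\pi:\calE\to\Csg$.

\begin{lemma}\label{pi}
The map $\pi$ is a quasi-isomorphism of dg algebras. Its kernel is the ideal generated by $x_0$ and $\omega=1-\sum_{i\geq1}x_i\xi^i$.
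\end{lemma}

\begin{proof}
The map $\pi$ is multiplicative by the definition of the two products. In the left action on $\Omega^p$, the first product is the left action on $\calB_p$. The other products contribute $\theta$ of the multiplication part of $b'\circ F$ to the differential of $\pi F$. Since $\theta$ is the identity in the colimit, $\pi$ is a chain map.

Put $I=N(\K1)$, so that $\calE/I=\bigoplus_pC^*(A,\Omega^p)$ as graded spaces. On this sum the map $1-\theta$ is injective with cokernel $\Csg$, and it sends $wf$ to $w\omega f$. This describes $\ker\pi$. By \eqref{dx} we have $\delta x_0=\omega+x_0\tau$, and so $\delta(wx_0f)\equiv\pm w\omega f$ modulo $I$. Hence $\ker\pi=I\oplus\delta I$, with $\delta$ injective on $I$, and $\ker\pi$ is acyclic.
\end{proof}

\begin{corollary}\label{iota}
The restriction $\iota:\calD\to\Csg$ of $\pi$ is a quasi-isomorphism, and both complexes compute $\HH^*_{\sg}(A,A)$. If $A\neq\K$, then $\iota$ is injective.
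\end{corollary}

\begin{proof}
Only injectivity remains to be shown. The map $\iota$ preserves weight, and $\theta$ is injective when $A\neq\K$. So it suffices to show that $ae^1=\dots=ae^n=0$ forces $a=0$. These $e^i$ span $\ker\epsilon$, so non-degeneracy gives $a\in\K1$, and then $a=0$.
\end{proof}

\section{DGLA structure and BV operator on the singular Hochschild complex}

In this section we prove that $H^*(\Csg)$ is a BV algebra. Let $\Lambda$ be the \emph{Leavitt algebra}, with generators $x_i,\xi^i$ for $1\leq i\leq n$ and relations $\xi^ix_j=\delta_{ij}$ and $\sum_ix_i\xi^i=1$. By Lemma \ref{pi}, the polynomial elements of $\Csg$ form the algebra $\Lambda\otimes A$.

We compute in $\Lambda\otimes A$, which loses nothing. An element of $\Csg$ is a series of polynomial weight components with a common bound on the number of letters $x$. Each operation on $\Lambda\otimes A$ below changes the total weight, and raises the total number of letters $x$, by bounded amounts. So these operations, and all multilinear identities between them, extend to $\Csg$. We write $P\approx Q$ if $P-Q$ is a sum of such operations, each followed by $\delta$ or preceded by $\delta$ in one argument. On cocycles of $\Csg$, the difference is then a coboundary.

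\subsection{Two identities for derivations}
The relations of $\Lambda$ say that the row $(x_i)$ is inverse to the column $(\xi^i)$. So a derivation $D$ from $\K\langle\xi\rangle$ to a $\Lambda$-bimodule extends uniquely to $\Lambda$, by
\begin{equation}\label{Dx}
Dx_j=-\sum_{i\geq1}(-1)^{|D||x_i|}x_i(D\xi^i)x_j .
\end{equation}
In particular $\partial$ extends to $\Lambda$, and \eqref{delta} holds on $\Lambda\otimes A$.

Let $U$ be the free $\Lambda$-bimodule on generators $t^0,\dots,t^n$ with $|t^i|=-|e_i|$. Let $z=\sum_it^ie_i\in U\otimes A$, an element of degree $0$. Extend $\partial$ to $U$ by the Leibniz rule and by $\partial z=-dz-[\tau,z]$. Then \eqref{delta} defines $\delta$ on $U\otimes A$, and $\delta z=0$. One may think of $z$ as a generic cocycle.

Let $y=\sum_{i\geq0}y^ie_i$ belong to $\Lambda\otimes A$ or to $U\otimes A$. Define a derivation $D_y$ on $\Lambda$, of degree $|y|-1$, and a bimodule map $S_y$ on $U$, of degree $|y|$, by
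\[
D_y\xi^i=y^i\quad(i\geq1),\qquad S_yt^i=y^i\quad(i\geq0).
\]
Both are tensored with the identity of $A$. Evaluating on generators gives
\[
D_y\tau=y-y^0,\qquad S_yz=y,\qquad D_y=S_yD_z,\qquad[\delta,S_y]=S_{\delta y}.
\]

\begin{lemma}\label{first}
We have $[\delta,D_y]=D_{\delta y}+(-1)^{|y|}\ad_y$, where $\ad_y=[y,-]$.
\end{lemma}

\begin{proof}
Since $[\ad_\tau,D_y]=(-1)^{|y|}\ad_{y-y^0}$, we have
\[
[\delta,D_y]-(-1)^{|y|}\ad_y=[\partial,D_y]-(-1)^{|y|}\ad_{y^0}.
\]
The right side comes from a derivation on $\Lambda$, so it is determined by its value on $\tau$. We compute this value from the left side. By \eqref{kappa} we have $\delta\tau=\kappa+\tau^2$, and $D_y(\tau^2)=[y-y^0,\tau]$. So the value is
\[
\delta(y-y^0)+(-1)^{|y|}\big(D_y\kappa-[y^0,\tau]\big)=\delta y-\partial y^0+(-1)^{|y|}D_y\kappa .
\]
The last two terms affect only the coefficient of $e_0$. Hence $\xi^i$ is sent to $(\delta y)^i$.
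\end{proof}

For $G\in\Lambda\otimes A$, let $\rho_G$ be the operator on $U\otimes A$ that applies $D_G$ to the right-hand factor $\Lambda$ of $U=\bigoplus_i\Lambda t^i\Lambda$.

\begin{lemma}\label{second}
For $F,G\in\Lambda\otimes A$ we have
\begin{multline*}
D_{zG}F-z\,D_GF-(-1)^{(|F|-1)|G|}(D_zF)\,G\\
=(-1)^{|G|}\big(\delta\rho_GD_zF-\rho_{\delta G}D_zF\big)-\rho_GD_z\delta F .
\end{multline*}
\end{lemma}

\begin{proof}
Let $r_G(y)=(-1)^{|y||G|}yG$ for $y\in U\otimes A$, and put
\[
R=[\delta,\rho_G]-\rho_{\delta G}+(-1)^{|G|}r_G .
\]
Each term is left linear over $\Lambda\otimes A$. The operator $R$ is also right linear, because Lemma \ref{first} gives
\[
R(yF)-R(y)F=(-1)^{|y||G|}\,y\,\big([\delta,D_G]-D_{\delta G}-(-1)^{|G|}\ad_G\big)F=0 .
\]
Moreover $[\delta,\rho_G]=[\partial,\rho_G]-(-1)^{|G|}r_{G-G^0}$, so $R$ acts on the factor $U$ alone. Therefore $R=S_{R(z)}=(-1)^{|G|}S_{zG}$. Apply this equality to $D_zF$. The claim follows, since $\delta D_zF=-D_z\delta F+[z,F]$ by Lemma \ref{first}, and $\rho_G[z,F]=z\,D_GF$.
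\end{proof}

\subsection{The bracket}
Define
\[
F\bullet G=(-1)^{(|F|-1)(|G|-1)}D_GF,\qquad\{F,G\}=F\bullet G-D_FG .
\]
These are the operations of \cite[Section 4.2]{RiWa1}. Indeed, applying $D_G$ to a letter $\xi$ of $F$ inserts $G$ into an input, and applying it to a letter $x$ attaches $G$ to an output. The terms of the second kind carry the minus sign of \eqref{Dx}, which makes the sum compatible with $\theta$. On $C$ we obtain Gerstenhaber's circle product and bracket.

\begin{proposition}\label{gerst}
The bracket makes $s\Csg$ a dg Lie algebra and $H^*(\Csg)$ a Gerstenhaber algebra.
\end{proposition}

\begin{proof}
Evaluation on the $\xi^i$ gives $[D_F,D_G]=-D_{\{F,G\}}$. This is the pre-Lie identity for $\bullet$, and it implies the Jacobi identity. Apply Lemma \ref{first} to both terms of $\{F,G\}$. The two commutators cancel, leaving $\delta\{F,G\}=\{\delta F,G\}+(-1)^{|F|-1}\{F,\delta G\}$. The same lemma gives $[F,G]\approx0$. For $y\in\Lambda\otimes A$, applying $S_y$ to Lemma \ref{second} gives
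\[
F\bullet(yG)\approx(F\bullet y)\,G+(-1)^{(|F|-1)|y|}y\,(F\bullet G).
\]
Since $D_F$ is a derivation, the Leibniz rule for $\{F,-\}$ holds on cohomology.
\end{proof}

\subsection{The BV operator}
Let $T:U\otimes A\to U/[\Lambda,U]=\bigoplus_it^i\Lambda$ be $\epsilon$ followed by the projection. It vanishes on commutators with $\Lambda\otimes A$ and on the image of $d$, so $T\delta=\partial T$. By non-degeneracy,
\[
\Psi:\Lambda\otimes A\to U/[\Lambda,U],\qquad\Psi(F)=T(zF),
\]
is bijective, and $\Psi\delta=\partial\Psi$. Define an operator $\Delta$ of degree $-1$ by
\begin{equation}\label{Delta}
T(z\,\Delta F)=T(D_zF).
\end{equation}

\begin{theorem}\label{bv}
We have $\delta\Delta+\Delta\delta=0$, $\Delta^2=0$ and $\Delta1=0$. On $H^*(\Csg)$,
\[
\{F,G\}=(-1)^{|F|}\big(\Delta(FG)-(\Delta F)G-(-1)^{|F|}F\,\Delta G\big).
\]
\end{theorem}

\begin{proof}
The first identity follows from $[\delta,D_z]=\ad_z$ and $T\ad_z=0$. The derivation $D_z$ does not involve $t^0$, so the coefficient of $t^0$ in \eqref{Delta} gives $\epsilon(\Delta F)=0$. Since $\Delta F$ depends only on $\epsilon(F)$, we get $\Delta^2=0$. Clearly $\Delta1=0$.

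Applying $S_{zG}$ to \eqref{Delta} gives $T(D_{zG}F)=\Psi(G\,\Delta F)$. So $\Psi^{-1}T$ turns Lemma \ref{second} into
\[
\Psi^{-1}T(G\,D_zF)\approx G\,\Delta F-D_GF .
\]
Now $\Psi\Delta(FG)=(-1)^{(|F|-1)|G|}T(G\,D_zF)+(-1)^{|F|}T(F\,D_zG)$, and hence
\[
\Delta(FG)\approx(-1)^{(|F|-1)|G|}G\,\Delta F+(-1)^{|F|}F\,\Delta G+(-1)^{|F|}\{F,G\}.
\]
Commutativity of $H^*(\Csg)$ completes the proof.
\end{proof}

\section{Pairing, products and BV operator on the Tate-Hochschild complex}

In this section we construct a trace on $\calE$. We then identify the operations induced on $\calD$ with those of \cite[Section 5]{RiWa1}.

\subsection{The trace}
Let $y=vu$, where $v$ is a word in $x_0,\dots,x_n$ and $u$ is a word in the $\xi^i$. By \eqref{rel}, the element $y^\natural=(-1)^{|u||v|}uv$ is a multiple of a word with letters of one kind only. Put $\varphi(y)=\epsilon(c)$ if $y^\natural=x(c)$ for some $c\in A$, and $\varphi(y)=0$ otherwise. Define
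\[
\tr:\calE\to\K,\qquad\tr(ya)=(-1)^k\varphi(y)\epsilon(a).
\]
Only the component of weight $-1$ contributes, so identities for $\tr$ may be checked on monomials.

\begin{lemma}
The form $\tr$ is a trace, and $\tr\circ\,\delta=0$.
\end{lemma}

\begin{proof}
Since $\epsilon$ is a trace, the first claim reduces to $\varphi[g,y]=0$ for a generator $g=x_i$ or $g=\xi^i$. If $y$ contains a letter of the other kind, then $(gy)^\natural=(-1)^{|g||y|}(yg)^\natural$, both being $ugv$ with its Koszul sign. Otherwise either $y=1$, or $\varphi$ vanishes on both $gy$ and $yg$.

It follows that $\tr\circ\,\delta$ is a trace too. So we need only evaluate it on elements $y^\natural a$. It vanishes on $C$, and by weight only $x(c)a$ and $x(c)x(c')a$ remain. On $x(c)a$ it vanishes because $\epsilon d=0$. In the second case $x_0x_j=0$ lets us assume that $c,c'$ lie in the span of $e_1,\dots,e_n$. By the even rules we may take $|c|=|c'|=1$. Then $x(c)$ and $x(c')$ are even, and
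\[
\tr\delta\big(x(c)x(c')a\big)=\tr\big(\delta x(c)\,x(c')\,a+\delta x(c')\,x(c)\,a\big).
\]
By \eqref{dx}, the part of $\delta x(c)\,x(c')$ of weight $-1$ is $x(c')c-x(c)c'-x(c'c)$. The total is therefore $-\tr\big(x([c,c'])a\big)=0$.
\end{proof}

For $u,v\in\calD$ put $\langle u,v\rangle=\tr(uv)$. By weight, this vanishes on two cochains and on two chains. By \eqref{sigma} we have $\tr(a\sigma)=\epsilon(a)$. So a cochain $f$ with $m$ inputs and a chain $\alpha=a_1|\cdots|a_r|a$ pair to zero unless $m=r$, and then
\[
\langle f,\alpha\rangle=\epsilon(f\alpha)=\pm\,\epsilon\big(f(a_1,\dots,a_r)a\big).
\]
This is the non-degenerate pairing of \cite{RiWa1}.

\begin{lemma}\label{products}
We have $NN\subset N$ and $N\calD+\calD N\subset\calD\oplus N$. For the form $\tr(uv)$, the space $N$ is orthogonal to $\calD\oplus N$, and $\delta N$ is orthogonal to $\calD$.
\end{lemma}

\begin{proof}
Let $Y$ be $N$ or $C_*\sigma$. Left multiplication by a generator either leaves the rightmost letter $x$ untouched or removes it. So $\calB Y\subset Y$ and $CY\subset Y+C$. Since $N=(N\cap\calB)C$, it follows that $NY\subset Y+N$. Together with $NC\subset N$ and $C_*\sigma\subset\calB$, this gives the inclusions.

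By definition $\tr(N)=0$. As $NN$, $NC$ and $(C_*\sigma)N$ lie in $N$, the space $N$ is orthogonal to $\calD\oplus N$. Finally $\tr((\delta y)u)=\pm\tr(y\,\delta u)=0$ for $y\in N$ and $u\in\calD$.
\end{proof}

\subsection{The products}\label{sec-products}
Let $\Pi:\calE\to\calD$ be the projection given by Lemma \ref{split}, and put $u\star v=\Pi(uv)$. By Lemma \ref{products},
\begin{equation}\label{inv}
\langle\Pi y,u\rangle=\tr(yu)\qquad(y\in\calE,\ u\in\calD).
\end{equation}
In particular $\langle u_0\star u_1,u_2\rangle=\tr(u_0u_1u_2)$ is cyclically invariant.

We check that $\star$ is the product of \cite{RiWa1}. Let $f,g$ be cochains, where $f$ has $m$ inputs, and let $\alpha=a_1|\cdots|a_r|a$ and $\beta=c_1|\cdots|c_l|c$ be chains. The products $fg$, $\beta\sigma\cdot\alpha\sigma$ and $f\cdot\alpha\sigma$ already lie in $\calD$. From \eqref{rel} we read off $f\star g=f\cup g$ and
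\begin{align*}
\beta\star\alpha&=\textstyle\sum_i\pm\,a_1|\cdots|a_r|ae_i|c_1|\cdots|c_l|ce^i,\\
f\star\alpha&=\begin{cases}\pm\,a_1|\cdots|a_{r-m}|f(a_{r-m+1},\dots,a_r)a&\text{if }m\leq r,\\
\sum_i\pm\,f(-,e_i,a_1,\dots,a_r)\,ae^i&\text{if }m>r.\end{cases}
\end{align*}
Cyclic invariance gives $\langle\alpha\star f,g\rangle=\langle\alpha,f\cup g\rangle$ and $\langle\alpha\star f,\beta\rangle=\pm\langle f,\beta\star\alpha\rangle$. This determines the remaining case:
\[
\alpha\star f=\begin{cases}\pm\,a_{m+1}|\cdots|a_r|af(a_1,\dots,a_m)&\text{if }m\leq r,\\
\sum_i\pm\,e_if(a_1,\dots,a_r,ae^i,-)&\text{if }m>r.\end{cases}
\]

The product $\bullet$ also preserves chains. By \eqref{Dx}, the derivation $D_{\iota\beta}$ inserts one fixed combination of words to the left of each letter $x$. So $\iota\alpha\bullet\iota\beta=\iota(\alpha\bullet\beta)$, where, as in \cite{RiWa1},
\begin{equation}\label{bullet}
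\alpha\bullet\beta=\sum_i\sum_{j=0}^r\pm\,a_1|\cdots|a_j|e_i|c_1|\cdots|c_l|ce^i|a_{j+1}|\cdots|a_r|a .
\end{equation}

\subsection{The BV operator}
Let $\nu$ send a word to the sum of its cyclic rotations, with Koszul signs. Connes' operator on $C_*$ is $B(wa)=-(-1)^{|w|}\nu(w\,x(a))$, with all letters reduced modulo $\K1$. The overall sign is a convention. Following \cite{RiWa1}, let $\tD:\calD\to\calD$ equal $B$ on chains, and define it on cochains by $\langle\tD f,\alpha\rangle=(-1)^{|f|}\langle f,B\alpha\rangle$.

\begin{proposition}\label{restrict}
We have $\Delta\iota=\iota\tD$.
\end{proposition}

\begin{proof}
By the even rules, we may take $\alpha=y_1\cdots y_{r-1}a$, where the $y_j$ are letters $x(\cdot)$ of degree $0$ and $|a|=1$. Put $y_r=x(a)$ and $y=y_1\cdots y_r$. Then $\epsilon(\alpha\sigma)=-y$ and $B\alpha=-\nu(y)$. Formulae \eqref{sigma} and \eqref{Dx} give $D_zy_j=\epsilon(\sigma z)y_j$. Hence
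\[
T\big(D_z(\alpha\sigma)\big)=-T\big(\sigma z\,\nu(y)\big)=T\big(z\,(B\alpha)\sigma\big),
\]
which is the claim for chains.

Next take $f=\eta_1\cdots\eta_rc$, where the $\eta_j$ are linear in the $\xi^i$ and of degree $0$. Both sides depend on $c\in A$ only through $\epsilon(c)$, so we may assume $\epsilon(c)=1$ and $|f|=k$. Then \eqref{Delta} reads
\[
\epsilon(\Delta f\cdot z)=\sum_j\eta_{j+1}\cdots\eta_r\,\eta_1\cdots\eta_{j-1}\,D_z\eta_j .
\]
So $\Delta f$ is a cochain with $r-1$ inputs. Regard $\alpha$ as an element of degree $1$ in $\Lambda\otimes A$, and apply $S_\alpha$. Since $D_\alpha\eta_j=\eta_jy_ry_1\cdots y_{r-1}$, we obtain
\[
(-1)^{k-1}\langle\Delta f,\alpha\rangle=\nu(\eta_1\cdots\eta_r)\,y_ry_1\cdots y_{r-1}=\eta_1\cdots\eta_r\,\nu(y)=-\langle f,B\alpha\rangle.\qedhere
\]
\end{proof}

\section{$A_\infty$-algebra and $L_\infty$-algebra structures on the Tate-Hochschild complex}

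We use homotopy transfer in the following form; see \cite[Sections 9.4 and 10.3]{LoVa}.

\begin{theorem}[Homotopy transfer]\label{htt}
Let $X=Y\oplus N\oplus\delta N$ be a dg algebra, where $Y$ is a subcomplex and $\delta$ is injective on $N$. Let $\Pi$ be the projection to $Y$. Let $h$ vanish on $Y\oplus N$ and invert $\delta:N\to\delta N$. Starting from the inclusion $i_1:Y\to X$, put
\[
\lambda_r=\sum_{p+q=r}\pm\,i_p\cdot i_q,\qquad i_r=\pm h\lambda_r,\qquad m_r=\Pi\lambda_r\qquad(r\geq2).
\]
With the standard signs, $(\delta,m_2,m_3,\dots)$ is an $A_\infty$-structure on $Y$ and $(i_r)$ is an $A_\infty$-quasi-isomorphism to $X$. Here $m_2(u_0,u_1)=\Pi(u_0u_1)$ and
\begin{equation}\label{m3}
m_3(u_0,u_1,u_2)=\Pi\big(h(u_0u_1)u_2-(-1)^{|u_0|}u_0h(u_1u_2)\big).
\end{equation}
For a dg Lie algebra, the analogous recursion over unordered partitions of the arguments into two non-empty parts gives an $L_\infty$-structure and an $L_\infty$-quasi-isomorphism.
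\end{theorem}

Neither recursion involves denominators, so there is no restriction on the characteristic.

\begin{theorem}\label{main}
Let $A$ be a dg symmetric Frobenius algebra of degree $k\geq0$ over a field.
\begin{enumerate}
\item The complex $\calD$ has a strictly unital $A_\infty$-structure with $m_1=\delta$, $m_2=\star$ and $m_r=0$ for $r\geq4$. It is cyclic:
\[
\langle m_r(u_0,\dots,u_{r-1}),u_r\rangle=(-1)^{r+|u_0|(|u_1|+\dots+|u_r|)}\langle m_r(u_1,\dots,u_r),u_0\rangle .
\]
The map $\iota$ extends to an $A_\infty$-quasi-isomorphism to $\Csg$, and $(H^*(\calD),\star)$ is isomorphic to the algebra $\HH^*_{\sg}(A,A)$.
\item The complex $s\calD$ has an $L_\infty$-structure with $l_1=\delta$, for which $\iota$ extends to an $L_\infty$-quasi-isomorphism to $s\Csg$. On cochains $l_2$ is the Gerstenhaber bracket, and on chains it is the commutator of \eqref{bullet}. On each of these two subspaces $l_r=0$ for $r\geq3$.
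\item $(H^*(\calD),\star,l_2,\tD)$ is a BV algebra. In particular, on cohomology,
\begin{equation}\label{l2}
l_2(u,v)=(-1)^{|u|}\big(\tD(u\star v)-\tD u\star v-(-1)^{|u|}u\star\tD v\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem \ref{htt} to $\calE=\calD\oplus N\oplus\delta N$, and compose $(i_r)$ with $\pi$. Proposition \ref{computes} identifies the cohomology algebra.

The map $i_2$ takes values in $N$. By Lemma \ref{products}, $\lambda_3$ takes values in $\calD\oplus N$, so $i_3=0$. Then $\lambda_4=\pm i_2\cdot i_2$ takes values in $N$, so $i_4=0$ and $m_4=0$. By induction $\lambda_r=0$ for $r\geq5$. Strict unitality follows from \eqref{m3}, because $1\in\calD$, $h(\calD)=0$ and $\Pi h=0$.

Cyclicity for $r=1$ and $r=2$ follows from $\tr\circ\,\delta=0$ and \eqref{inv}. For $r=3$, put $Q(y,y')=\tr(h(y)y')$ on $\calE$. The element $y'-\delta h(y')$ lies in $\calD\oplus N$, so it is orthogonal to $N$, and likewise for $y$. Therefore
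\[
Q(y,y')=\tr\big(h(y)\,\delta h(y')\big)=(-1)^{|y|}\tr\big(\delta h(y)\,h(y')\big)=(-1)^{|y||y'|}Q(y',y).
\]
By \eqref{inv} and \eqref{m3},
\[
\langle m_3(u_0,u_1,u_2),u_3\rangle=Q(u_0u_1,u_2u_3)-(-1)^{|u_0|(|u_1|+|u_2|+|u_3|)}Q(u_1u_2,u_3u_0).
\]
Since $Q$ is symmetric, rotating the arguments exchanges the two terms. This gives the required sign.

(2) If $A=\K$, then $\calD$ is acyclic and $\Csg=0$, and we take $l_r=0$ for $r\geq2$. Otherwise $\iota$ is an injective quasi-isomorphism of complexes of vector spaces, by Corollary \ref{iota}. So $\Csg=\iota\calD\oplus N'\oplus\delta N'$, with $\delta$ injective on $N'$, and Theorem \ref{htt} applies. By Section \ref{sec-products}, both $\iota(C)$ and $\iota(C_*\sigma)$ are closed under the bracket. Since $h$ vanishes on them, the remaining claims follow.

(3) The isomorphism $H^*(\iota)$ preserves products by (1), brackets by (2), and the operators by Proposition \ref{restrict}. Now apply Proposition \ref{gerst} and Theorem \ref{bv}.
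\end{proof}

\section{An application to string topology}

In this section $\K$ has characteristic zero. We write $C^*(M)$ for the singular cochains of a space $M$, and $LM$ for its free loop space.

\begin{lemma}\label{invariance}
Quasi-isomorphic dg algebras have isomorphic singular Hochschild cohomology algebras.
\end{lemma}

\begin{proof}
Let $R$ be a dg algebra. If $R\to Y$ has a perfect cone, then $Y$ lies in every strictly full triangulated subcategory of $\DD(R^e)$ containing $R$ and $\Perf(R^e)$. So $\HH^*_{\sg}(R,R)$ may be computed in $\DD(R^e)/\Perf(R^e)$. A quasi-isomorphism $R\to R'$ induces an equivalence $\DD(R'^e)\to\DD(R^e)$ by restriction \cite{Kel}. This equivalence preserves perfect objects and sends $R'$ to a bimodule isomorphic to $R$.
\end{proof}

\begin{theorem}\label{loops}
Let $M$ be a simply-connected closed manifold of dimension $k$. Then
\[
\HH^i_{\sg}(C^*(M),C^*(M))\cong
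\begin{cases}
H_{k-i}(LM)\oplus H^{i-k+1}(LM)&\text{if }\chi(M)=0,\\
H_{k-i}(LM)&\text{if }\chi(M)\neq0\text{ and }i\leq k-1,\\
H^{i-k+1}(LM)&\text{if }\chi(M)\neq0\text{ and }i\geq k.
\end{cases}
\]
In the first case, both summands can be non-zero only for $i=k-1$ and $i=k$.
\end{theorem}

\begin{proof}
Lambrechts and Stanley \cite{LaSt} show that a commutative dg algebra whose cohomology is a simply-connected Poincar\'e duality algebra of dimension $k$ is quasi-isomorphic to a commutative dg Frobenius algebra $A$ of degree $k$ with $A^0=\K$ and $A^1=0$. Apply this to the polynomial forms on $M$, which are quasi-isomorphic to $C^*(M)$. By Lemma \ref{invariance} we may replace $C^*(M)$ by $A$.

Jones' theorem \cite{Jon} gives $\HH_i(A,A)\cong H^i(LM)$. These spaces are finite dimensional, so the pairing gives $\HH^i(A,A)\cong H_{k-i}(LM)$. The long exact sequence of the subcomplex $C\subset\calD$ therefore reads
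\[
H^{i-k}(LM)\xrightarrow{\gamma}H_{k-i}(LM)\to\HH^i_{\sg}(A,A)\to H^{i-k+1}(LM)\xrightarrow{\gamma}H_{k-i-1}(LM).
\]
For degree reasons $\gamma$ vanishes, except possibly between the lines $H^0(LM)$ and $H_0(LM)$. There it is multiplication by
\[
\epsilon(\delta\sigma)=\sum_i(-1)^{k|e_i|}\epsilon(e_ie^i)=\sum_i(-1)^{|e_i|}=\chi(M).\qedhere
\]
\end{proof}

\begin{example}\label{sphere}
Let $k\geq3$ be odd, and let $A=H^*(S^k)=\K[e]/(e^2)$ with $\epsilon(e)=1$. Then $\Csg=\K[\xi,\xi^{-1}]\otimes A$, with $|\xi|=1-k$ and $\delta=0$. The map $\iota$ is bijective, and $\iota(\sigma)=-\xi^{-1}$. For Laurent polynomials $p,q$, the definitions give
\[
\Delta(p)=0,\qquad\Delta(pe)=p',\qquad\{pe,qe\}=(p'q-pq')e .
\]
This is the BV algebra found in \cite[Section 7]{RiWa1}. Let $f$ be the cochain $\xi e$, and let $\alpha$ be the chain $e$ of length zero, so that $\iota\alpha=-\xi^{-1}e$. Then
\[
l_2(f,\alpha)=2\alpha .
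\]
Up to sign, this value does not depend on conventions. The Gerstenhaber bracket with $f$ has opposite eigenvalues $\pm1$ on the cochains $e$ and $\xi$, and the Leibniz rule then forces the eigenvalue $\pm2$ on $\xi^{-1}e$.

The bracket $[\cdot,\cdot]_{\mathrm{RW}}$ of \cite[Definition 5.6]{RiWa1} is invariant under the pairing, so
\[
\langle[\alpha,f]_{\mathrm{RW}},1\rangle=\pm\langle\alpha,[f,1]_{\mathrm{RW}}\rangle=0 .
\]
The spaces $\calD^1$ and $\calD^{2k-1}$ are spanned by $f$ and $\alpha$, and $\langle\alpha,1\rangle=1$. Hence $[\calD^1,\calD^{2k-1}]_{\mathrm{RW}}=0$, and no graded isomorphism carries $[\cdot,\cdot]_{\mathrm{RW}}$ to the bracket of $H^*(\Csg)$. So the identification of $l_2$ with $[\cdot,\cdot]_{\mathrm{RW}}$ in \cite[Theorem 6.3(2)]{RiWa1} fails on mixed pairs, and \eqref{l2} must be used instead.
\end{example}

\begin{thebibliography}{GaGaWa}

\bibitem[Abb]{Abb} H. Abbaspour, \emph{On the Hochschild homology of open Frobenius algebras}, J. Noncommut. Geom. 10 (2016).

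\bibitem[Buc]{Buc} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[ChLiWa]{ChLiWa} X.-W. Chen, H. Li and Z. Wang, \emph{Leavitt path algebras, $B_\infty$-algebras and Keller's conjecture for singular Hochschild cohomology}, arXiv:2007.06895.

\bibitem[ChWa]{ChWa} X.-W. Chen and Z. Wang, \emph{The dg Leavitt algebra, singular Yoneda category and singularity category}, with an appendix by B. Keller and Y. Wang, arXiv:2109.11278.

\bibitem[DeMo]{DeMo} P. Deligne and J. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in Quantum fields and strings: a course for mathematicians, Vol. 1, Amer. Math. Soc., 1999.

\bibitem[GaGaWa]{GaGaWa} Y. Gao, Z. Gao and Z. Wang, \emph{Tate-Hochschild complexes and Calabi-Yau structures}, arXiv:2612.28159.

\bibitem[Ger]{Ger} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963).

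\bibitem[Gin]{Gin} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem[Jon]{Jon} J. D. S. Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. 87 (1987).

\bibitem[Kaj]{Kaj} H. Kajiura, \emph{Noncommutative homotopy algebras associated with open strings}, Rev. Math. Phys. 19 (2007).

\bibitem[Kel]{Kel} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994).

\bibitem[LaSt]{LaSt} P. Lambrechts and D. Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[LoVa]{LoVa} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Men]{Men} L. Menichi, \emph{Batalin-Vilkovisky algebras and cyclic cohomology of Hopf algebras}, $K$-Theory 32 (2004).

\bibitem[Orl]{Orl} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).

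\bibitem[RiWa1]{RiWa1} M. Rivera and Z. Wang, \emph{Singular Hochschild cohomology and algebraic string operations}, arXiv:1703.03899. Statements are cited from the arXiv version.

\bibitem[RiWa2]{RiWa2} M. Rivera and Z. Wang, \emph{Invariance of the Goresky-Hingston algebra on reduced Hochschild homology}, arXiv:1912.13267.

\bibitem[Tra]{Tra} T. Tradler, \emph{The Batalin-Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008).

\bibitem[Wan]{Wan} Z. Wang, \emph{Gerstenhaber algebra and Deligne's conjecture on Tate-Hochschild cohomology}, arXiv:1801.07990.

\end{thebibliography}

\end{document}
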